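# Bayesian experimental design for inferring causal structure within a constant factor of optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observational data determine a causal network only up to Markov equivalence, so the remaining edges must be oriented by experiments. Bayesian design methods choose these experiments one at a time, aiming to need as few as possible. For general graphs, no efficient method has been known to come within a constant factor of the best sequential strategy. We give one. It computes the posterior probability that each node is an ancestor of each other node, solves the zero-sum game with these payoffs, and draws the next intervention from the solution. For every Markov equivalence class and every posterior that factorizes over parent sets, the expected number of single-node experiments is at most five times the Bayes-optimal number. The method needs only posterior samples and a linear program, and for the uniform posterior a factor of $5+\varepsilon$ is attained in polynomial time. We also prove tail bounds and bounds under a misspecified posterior. By contrast, maximizing the information gain can lose a factor of order $\log n/(\log\log n)^2$ on $n$ nodes.

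**Keywords:** optimal experimental design · active learning · graphical models · approximation algorithms

## 1 Introduction

Interventions settle the directions of edges that observational data leave undetermined, and they are usually the expensive part of a study. It is therefore natural to choose each intervention in light of the earlier results, so as to minimize the expected number needed to identify the graph. Backward induction finds the best strategy in principle, but it involves exponentially many states. Most Bayesian methods instead look one step ahead. Zemplenyi and Miller (2021) showed that when experiments are replicated many times, the one-step information gain is the entropy of a partition of graph space, which can be estimated from a single set of posterior samples.

This leaves open whether any rule of comparable simplicity is nearly optimal over the whole sequence of experiments. Information gain is not, even on trees, although on trees a different rule is within a factor of two (Greenewald et al., 2019). For general graphs on $n$ nodes, the best guarantee we know of is a factor of $O(\log n)$ (Choo et al., 2022). That guarantee is proved against an experimenter who already knows the graph, and against this benchmark the logarithm is unavoidable. Removing it requires a comparison with the optimal strategy itself.

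In this article, we introduce a rule, the *ancestor lottery*, and prove that it is within a factor of five of the Bayes-optimal strategy on every Markov equivalence class. The result covers every posterior that factorizes over parent sets, which includes the standard posteriors used in structure learning. Like the entropy criterion, the rule uses a simple summary of the current posterior and requires no inference on hypothetical datasets.

The proof rests on a property of equivalent graphs that appears to be new. Within an undirected component of the essential graph, under any posterior, a node can be drawn at random so that it is an ancestor of every prescribed node with probability at least one half, with coincidences counted as half a success. We establish this by building a reversible Markov chain from a discrete eikonal equation.

The article is organized as follows. Section 2 gives a general criterion for keeping pace with an unknown optimal strategy. Section 3 applies it to causal networks and states the main results. Section 4 covers implementation, and Section 5 discusses previous work. Section 6 compares the method with the entropy criterion. We close with limitations and open problems. The proofs are in Appendix A. Logarithms are natural unless a base is shown.

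## 2 General criterion

### 2.1 Intuition

Suppose that we and a rival are trying to identify the same hidden object by asking questions. The rival's strategy may be optimal, and we cannot compute it. Imagine giving the rival the answers we already know, until it asks something that we cannot answer. If our next question always has an even chance of settling this pending question, then on average we need at most two questions for each of the rival's.

We do not know the pending question, so ours must work against every candidate. No single question need do so, since questions can beat one another cyclically. A random question can do better, and finding the best one is a zero-sum game. The criterion thus compares questions with one another directly, without measuring their information content.

### 2.2 General criterion

Let $T$ be the number of experiments that our method needs to identify a random object $\theta$. Let $T^\sigma$ be the number that a rival policy $\sigma$ needs for the same $\theta$. We award our $t$-th experiment a score $Z_t\in[0,1]$ for its progress against the rival.

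**Condition 2.1.** There is a filtration $(\mathcal F_t)$ for which $T$ is a bounded stopping time and $Z_t$ is $\mathcal F_t$-measurable, and there are constants $\gamma,b>0$ such that

(a) $\mathrm E(Z_t\mid\mathcal F_{t-1})\ge\gamma$ on the event $\{T\ge t\}$, and

(b) $Z_1+\dots+Z_T\le b\,T^\sigma$.

**Theorem 2.2.** *Under Condition 2.1, $\mathrm E T\le (b/\gamma)\,\mathrm E T^\sigma$. Further, for every $\eta\in(0,1)$,*
$$\mathrm E\exp\Big(8\gamma^2\eta\big[(1-\eta)T-(b/\gamma)T^\sigma\big]\Big)\le 1 .$$

Let $M(v,u)$ be the posterior expected score of experiment $v$ when the rival's pending experiment is $u$. To obtain (a) without knowing $u$, we draw $v$ from a distribution $p$ that maximizes the *margin*
$$\min_u\sum_v p(v)M(v,u). \tag{1}$$
The difficulty is to find a score for which the margin stays away from zero while $b$ stays bounded.

## 3 Criterion for causal network models

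### 3.1 Causal network models

Let $G$ be a directed acyclic graph (DAG) on $n$ nodes, with no hidden variables, and write $\mathrm{pa}_G(v)$ for the parents of $v$. We use the many-replicates regime of Zemplenyi and Miller (2021). An experiment on a node reveals the Markov equivalence class of the graph obtained by deleting the edges into that node. An initial observational experiment, which we do not count, reveals the Markov equivalence class $\mathcal G$ of $G$. Within $\mathcal G$, an experiment on $v$ reveals exactly $\mathrm{pa}_G(v)$ (Hauser and Bühlmann, 2012, Theorem 10).

A *policy* chooses distinct nodes sequentially, possibly at random, until only one DAG in $\mathcal G$ is consistent with the outcomes. For a distribution $\pi$ on $\mathcal G$, the Bayes-optimal number of experiments is
$$\mathrm{OPT}(\pi)=\min_\sigma \mathrm E\,T^\sigma,\qquad G\sim\pi,$$
where the minimum is over all policies, with no limit on computation. The *verification number* $\nu(G)$ is the smallest size of a set of experiments that identifies $G$.

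We say that $\pi$ *factorizes* if there are positive functions $w_v$ with
$$\pi(G)\propto\prod_v w_v(\mathrm{pa}_G(v)),\qquad G\in\mathcal G. \tag{2}$$
The uniform distribution factorizes. It is the posterior on $\mathcal G$ given observational data, under a uniform prior on DAGs and a likelihood-equivalent score such as BDeu. More generally, the form (2) is preserved by updating with a decomposable score, using any finite amount of earlier observational or interventional data.

### 3.2 Chain components

After any set of experiments, call an edge *undirected* if the DAGs consistent with the outcomes disagree about its direction. The *chain components* are the connected components of the undirected edges. A component is *open* if it has at least two nodes. A node that forms a component by itself is *resolved*, and its parents are known. A *moral orientation* of an undirected graph is an acyclic orientation with no v-structure, that is, no pattern $a\to c\leftarrow a'$ with $a,a'$ nonadjacent.

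**Theorem 3.1** (Hauser and Bühlmann, 2012). *The chain components are chordal induced subgraphs of the skeleton. The DAGs consistent with the outcomes are exactly those obtained by keeping the directed edges and choosing a moral orientation of each component independently.*

Thus an experiment on a node $v$ of a component $C$ resolves $v$ and splits $C$ into smaller components, in a way that depends only on $C$, $v$ and the outcome. The other components are unaffected. If $\pi$ factorizes, the orientations $G[C]$ of the components are independent under the current posterior.

### 3.3 The ancestor lottery

Let $\pi_C$ be a distribution on the moral orientations of a connected chordal graph $C$. For nodes $v,u$ of $C$, define
$$M(v,u)=\begin{cases}\pi_C(v\text{ is an ancestor of }u)&\text{if } v\ne u,\\ 1/2&\text{if } v=u.\end{cases} \tag{3}$$

**Theorem 3.2.** *For every $C$ and every $\pi_C$, some distribution $p$ on the nodes of $C$ satisfies*
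$$\sum_v p(v)M(v,u)\ge\tfrac12\quad\text{for all } u.$$
*The constant $1/2$ cannot be improved when $C$ is complete.*

The *ancestor lottery* is the following policy. Each component $C$ carries a distribution $\pi_C$, which is initially the distribution of $G[C]$ under $\pi$.

1. Choose any open component $C$. Stop if there is none.
2. Compute the matrix (3) and a distribution $p$ that maximizes the margin (1).
3. Draw $v\sim p$ and perform the experiment on $v$.
4. Condition $\pi_C$ on the outcome. Give each piece of $C$ the corresponding marginal distribution, and return to step 1.

When $\pi$ factorizes, $\pi_C$ is simply the current posterior of $G[C]$.

To see why ancestry is the right score, suppose $v$ is an ancestor of the rival's pending node $u$. The experiment on $v$ either resolves $u$ or cuts off a new open component containing $u$. In the second case, the new component has a new source node. This source has an outgoing edge that the rival must also pay to orient.

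### 3.4 Near-optimality

Our main result is the following.

**Theorem 3.3.** *Let $\mathcal G$ be any Markov equivalence class, suppose $\pi$ factorizes, and let $G\sim\pi$. The number $T$ of experiments used by the ancestor lottery satisfies*
$$\mathrm E T\le 5\,\mathrm{OPT}(\pi).$$
*Moreover, for every policy $\sigma$ applied to the same $G$ with independent randomization,*
$$\mathrm E\exp\big((T-6T^\sigma)/4\big)\le 1. \tag{4}$$
*If step 2 uses any distribution with margin at least $\gamma>0$, then $\mathrm ET\le \frac{5}{2\gamma}\mathrm{OPT}(\pi)$. If every chain component is a tree, the factor $5$ can be replaced by $2$.*

Inequality (4) gives guarantees beyond the mean, including guarantees when $\pi$ is wrong.

**Corollary 3.4.** *Run the ancestor lottery with a distribution $\pi$ that factorizes.*

(a) *If $G\sim\pi$, then $\mathrm P(T\ge 6T^\sigma+x)\le e^{-x/4}$ for every policy $\sigma$ and every $x\ge0$.*

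(b) *If $G$ is instead drawn from an arbitrary distribution $\mu$ on $\mathcal G$, then*
$$\mathrm ET\le 6\,\mathrm{OPT}(\mu)+4\,\mathrm{KL}(\mu\,\|\,\pi).$$
*In particular, $\mathrm E(T\mid G)\le 6\nu(G)+4\log(1/\pi(G))$ for every $G$.*

(c) *If $\pi$ is uniform, then $\mathrm E(T\mid G)\le(6+16\log n)\,\nu(G)$ for every $G$.*

(d) *Let $\pi$ be uniform and $G\sim\pi$. If some procedure uses at most $k$ experiments and guesses $G$ with error probability at most $\delta>0$, then $\mathrm P\big(T>6k+4\log(1/\delta)\big)\le3\delta$.*

Part (c) shows that the lottery retains, in expectation, the best possible order of guarantee against an experimenter who knows the graph. Part (d) shows that it also competes with procedures that stop before they are certain.

Factorization is not needed for a comparison with the best worst-case policy.

**Theorem 3.5.** *If $\pi$ is any positive distribution on $\mathcal G$ and $G\sim\pi$, then the ancestor lottery satisfies*
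$$\mathrm ET\le5\min_\sigma\max_{G'\in\mathcal G}\mathrm E(T^\sigma\mid G=G').$$

## 4 Practical implementation of the method

### 4.1 Using posterior samples

Draw $m$ independent samples from $\pi_C$, let $\widehat M$ be the matrix (3) for their empirical distribution, and maximize the margin for $\widehat M$ by linear programming. Theorem 3.2 holds for the empirical distribution too, so this margin is at least $1/2$. The distribution of the selected node, averaged over the samples, therefore has true margin at least
$$\frac12-\mathrm E\max_{v,u}|\widehat M(v,u)-M(v,u)|\ \ge\ \frac12-\sqrt{\frac{\log(2n^2)}{2m}},$$
by Hoeffding's maximal inequality. Theorem 3.3 now gives the following.

**Corollary 4.1.** *Suppose $\pi$ factorizes and $0<\varepsilon<1$. With $O(\varepsilon^{-2}\log n)$ posterior samples and one linear program per experiment, the ancestor lottery satisfies $\mathrm ET\le(5+\varepsilon)\,\mathrm{OPT}(\pi)$.*

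When $\pi$ is uniform, each $\pi_C$ is uniform on the moral orientations of $C$. These can be sampled in expected polynomial time (Wienöbst et al., 2023). The whole method then runs in expected polynomial time on every Markov equivalence class. For other factorized posteriors, the method is as tractable as posterior sampling. Simulating it on draws from $\pi$ also estimates $\mathrm{OPT}(\pi)$ to within a constant factor before any experiment is performed.

### 4.2 Finitely many replicates

Our results count experiments rather than replicates. Suppose the observational distribution $P$ is known and positive, and $\pi$ is the posterior given $P$. A replicate in which $X_v$ is drawn from $P^*$ has density
$$P(x)\,P^*(x_v)\big/P(x_v\mid x_{\mathrm{pa}_G(v)}).$$
This depends on $G$ only through $\mathrm{pa}_G(v)$. A procedure using finitely many replicates can therefore be simulated from the idealized outcomes, so it is among the rivals in Corollary 3.4(d).

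Conversely, suppose that $N$ replicates recover $\mathrm{pa}_G(v)$ with probability at least $2/3$. Majority voting over $O(\log(n/\delta))$ such batches makes all of the lottery's outcomes correct with probability at least $1-\delta$.

## 5 Previous work

One-step Bayesian criteria for choosing interventions go back to Tong and Koller (2001) and Murphy (2001). He and Geng (2008) and Zemplenyi and Miller (2021) use the entropy of an experiment's outcome. Ghassami et al. (2018) and Sussex et al. (2021) obtain constant-factor guarantees by submodularity, but for a different problem, in which a fixed batch is chosen to orient many edges. General results on greedy splitting, such as that of Dasgupta (2004), lose a factor logarithmic in the number of hypotheses, and $\mathcal G$ can contain $n!$ graphs.

The closest work is that of Greenewald et al. (2019). On trees, they show that intervening at a posterior centroid is within a factor of two of optimal, and that information gain can be exponentially worse. For the closely related problem of searching a tree, Berendsohn et al. (2023) show that the factor two is tight for centroids, and Berendsohn and Kozma (2022) give an approximation scheme. Our contribution is the passage from trees to all equivalence classes, where an experiment can bear on many nested components at once.

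Beyond trees, guarantees have been stated in terms of $\nu(G)$. Squires et al. (2020) obtain a logarithmic factor for a subclass of chordal graphs. Choo et al. (2022) obtain $O(\log n)$ for all graphs and characterize $\nu(G)$ using the covered edges of Chickering (1995). Porwal et al. (2022) show that $\nu$ varies by at most a factor of two within a class. Lemma A.5 below is a version of their lower-bound arguments. Shiragur et al. (2023) halve a component with $O(\log\omega)$ experiments in expectation, where $\omega$ is the clique number, and Lemma A.1(c) appears in their work.

Elahi et al. (2024) and Xu and Zhang (2026) allocate individual samples by solving max-min problems. Their efficiency guarantees are asymptotic as the error probability tends to zero, and are complementary to ours.

Two of our tools come from other fields. Randomizing so as to match every alternative at least half the time is the idea behind maximal lotteries in voting (Fishburn, 1984) and competitive optimality in investment (Bell and Cover, 1980). Equation (5) below is the graph eikonal equation with exponent one, studied by Calder and Ettehad (2022). We prove the properties of it that we need.

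## 6 Comparison with the entropy criterion

The entropy criterion selects the experiment whose outcome has the largest entropy under the current posterior. On trees, the Markov equivalence, parent set, child set and descendant set schemes of Zemplenyi and Miller (2021) all reduce to this rule. The following is a quantitative form of the phenomenon found by Greenewald et al. (2019).

**Proposition 6.1.** *For every $m\ge2$, there is a tree on $n=m(m^{3m}+1)$ nodes for which, under the uniform posterior, the entropy criterion uses at least $m/2$ experiments in expectation, while $\mathrm{OPT}(\pi)\le2+\log_2m$.*

The ratio is of order at least $\log n/(\log\log n)^2$. On the same trees, the ancestor lottery uses at most $4+2\log_2m$ experiments in expectation.

## 7 Conclusion

A one-step rule based on posterior ancestor probabilities is within a constant factor of the best sequential design, for every Markov equivalence class and every factorized posterior. The constant does not depend on the number of nodes, the clique size or the posterior.

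The results assume that the equivalence class is known, that every node can be manipulated at the same cost, and that each experiment reveals a parent set. We have not evaluated the method empirically, and we do not know whether five is the best constant for it. It remains open whether similar guarantees hold for unequal costs, for simultaneous interventions on several nodes, or for the total number of replicates. Theorem 3.5 bounds an average over $\pi$, and we leave open the efficient construction of a policy whose worst case is nearly optimal.

## Appendix A Theory

**Proof of Theorem 2.2.** By Condition 2.1,
$$\gamma\,\mathrm ET\le\mathrm E\sum_{t\le T}Z_t\le b\,\mathrm ET^\sigma.$$
For the second claim, put $\kappa=8\gamma\eta$ and $\lambda=\kappa\gamma-\kappa^2/8=8\gamma^2\eta(1-\eta)$. Hoeffding's lemma gives $\mathrm E(e^{-\kappa Z_t}\mid\mathcal F_{t-1})\le e^{-\lambda}$ on $\{T\ge t\}$. Hence
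$$\exp\Big(\lambda(t\wedge T)-\kappa\sum_{s\le t\wedge T}Z_s\Big)$$
is a supermartingale that starts at $1$. Evaluate it at $T$ and apply Condition 2.1(b). ∎

We write $v\sim d$ for adjacency, $v\prec u$ when $v$ is a proper ancestor of $u$, and $a_+=\max(a,0)$. A path is *chordless* if no two nonconsecutive nodes on it are adjacent. A *source* is a node without parents.

**Lemma A.1.** *Let $H$ be a moral orientation of a connected graph $C$.*

(a) *We have $v\prec u$ if and only if some chordless path from $v$ to $u$ begins with an edge directed away from $v$. In particular, $\mathrm{pa}_H(v)$ determines the descendants of $v$.*

(b) *$H$ has exactly one source.*

(c) *If $C$ is a chain component, then after an experiment on $v$, each piece of $C$ consists entirely of proper descendants of $v$ or contains none.*

*Proof.* (a) If the first edge of a chordless path points forward, so does each later edge, since otherwise there would be a v-structure. Conversely, a shortest directed path from $v$ to $u$ is chordless, because by acyclicity any chord would point forward and shorten it.

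(b) A source exists by acyclicity. By (a), it is an ancestor of every other node.

(c) By (a), the set $D$ of proper descendants of $v$ is the same for all orientations consistent with the outcome. Every edge between $D$ and its complement points into $D$ in all of them, so it is no longer undirected. ∎

In the next three lemmas, $C$ is a connected graph with $k\ge2$ nodes.

**Lemma A.2.** *For each node $u$ and each positive vector $p$, the system*
$$\rho(u)=0,\qquad\sum_{d\sim v}p(d)\big(\rho(v)-\rho(d)\big)_+=1\quad(v\ne u) \tag{5}$$
*has a unique solution $\rho_u$. It is nonnegative and depends continuously on $p$.*

*Proof.* For existence, start with $A=\{u\}$ and $\rho(u)=0$. For each $v\notin A$ with a neighbor in $A$, let $t(v)$ be the unique solution $t$ of
$$\sum_{d\in A,\ d\sim v}p(d)(t-\rho(d))_+=1.$$
Choose $v$ with the smallest value $t^*=t(v)$, set $\rho(v)=t^*$, add $v$ to $A$, and repeat. Adding $v$ changes none of these sums at arguments $t\le t^*$, so the assigned values are nondecreasing. Nodes added later thus contribute nothing to the equations of earlier nodes, and (5) holds.

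For uniqueness, suppose $\rho$ and $\rho'$ are solutions with $\max(\rho-\rho')>0$. Among the maximizers, choose $v$ with $\rho'(v)$ smallest. Then $v\ne u$, and every neighbor $d$ satisfies
$$\rho(v)-\rho(d)\ge\rho'(v)-\rho'(d).$$
The inequality is strict when $\rho'(d)<\rho'(v)$, because such a $d$ is not a maximizer. At least one such neighbor exists by (5). So the two sums in (5) at $v$ are unequal, a contradiction.

Finally, (5) shows that values at adjacent nodes differ by at most $1/\min p$, so $0\le\rho_u\le k/\min p$. If $p_j\to p$ with $p$ positive, the corresponding solutions are bounded and each limit point solves (5) for $p$. Uniqueness gives continuity. ∎

**Lemma A.3.** *If $d\sim v$ and $\rho_u(d)<\rho_u(v)$, then some chordless path from $v$ to $u$ begins with $v,d$.*

*Proof.* Write $\rho=\rho_u$, and note that $v\ne u$. If $v\sim u$, set $D=\emptyset$ and $S=\{u\}$. Otherwise, delete $v$ and its neighbors from $C$, let $D$ be the remaining connected component that contains $u$, and let $S$ be the set of nodes outside $D$ with a neighbor in $D$. In both cases, $S$ consists of neighbors of $v$.

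The set $W$ of nodes outside $D\cup S$ contains $v$, does not contain $u$, and has no neighbors in $D$. Let $w$ minimize $\rho$ on $W$. Every neighbor of $w$ with a smaller value of $\rho$ lies in $S$. Therefore
$$1\le\sum_{x\in S}p(x)(\rho(w)-\rho(x))_+\le\sum_{x\in S}p(x)(\rho(v)-\rho(x))_+\le\sum_{x\sim v}p(x)(\rho(v)-\rho(x))_+=1 .$$
Equality holds throughout, which forces $d\in S$.

If $v\sim u$, then $d=u$ and we are done. Otherwise, take a shortest path from $d$ to $u$ within $D\cup\{d\}$ and prefix it with $v$. The result is chordless because $v$ has no neighbor in $D$. ∎

For adjacent nodes $v,d$, define
$$R_u(v,d)=p(d)\big(\rho_u(v)-\rho_u(d)\big)_+.$$
By (5), $R_u(v,\cdot)$ is a probability distribution on the neighbors of $v$ when $v\ne u$. It vanishes when $v=u$.

**Lemma A.4.** *For every positive probability vector $q$, there is a positive probability vector $p$ such that*
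$$F(v,d)=p(v)\sum_u q(u)R_u(v,d)$$
*satisfies $F(v,d)=F(d,v)$ for all adjacent $v,d$.*

*Proof.* For positive $p$, define a transition matrix $K_p$ by
$$K_p(v,v)=q(v),\qquad K_p(v,d)=\sum_uq(u)R_u(v,d)\quad(d\sim v),$$
with all other entries zero. Its rows sum to one. If $d\sim v$, the only chordless path from $v$ to $d$ is the edge itself, so $R_d(v,d)=1$ by Lemma A.3. Thus $K_p(v,d)\ge\min q$ on every edge.

It follows that $K_p$ is irreducible, and every entry of its stationary distribution is at least $\epsilon=(\min q)^{k-1}/k$. By Lemma A.2, this stationary distribution is continuous in $p$. Brouwer's theorem, applied to the probability vectors with all entries at least $\epsilon$, gives a $p$ that is stationary for $K_p$.

For this $p$, let $\Phi=\sum_uq(u)\rho_u$. Since $a_+-(-a)_+=a$,
$$F(v,d)-F(d,v)=p(v)p(d)\big(\Phi(v)-\Phi(d)\big).$$
By stationarity, the left side sums to zero over $d\sim v$. Hence, if $v$ maximizes $\Phi$, so do all its neighbors. As $C$ is connected, $\Phi$ is constant and $F$ is symmetric. ∎

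**Proof of Theorem 3.2.** We may assume that $C$ has at least two nodes. Fix a positive probability vector $q$, take $p$ from Lemma A.4, and put $a=\sum_vp(v)q(v)$. The sum of $F$ over all ordered pairs of adjacent nodes is $1-a$.

Let $H$ be any moral orientation. Suppose $v\ne u$ and $v\not\prec u$. By Lemmas A.3 and A.1(a), every $d$ with $R_u(v,d)>0$ is a parent of $v$. Hence, for all $v\neq u$,
$$\mathbb 1(v\not\prec u)\le\sum_{d\in\mathrm{pa}_H(v)}R_u(v,d).$$
Multiplying by $p(v)q(u)$ and summing gives
$$\sum_{v\ne u}p(v)q(u)\,\mathbb 1(v\not\prec u)\le\sum_v\sum_{d\in\mathrm{pa}_H(v)}F(v,d)=\frac{1-a}2 .$$
The equality holds because $F$ is symmetric and each edge is counted in exactly one direction. Consequently,
$$\sum_{v,u}p(v)q(u)\Big[\mathbb 1(v\prec u)+\tfrac12\mathbb 1(v=u)\Big]\ge(1-a)-\frac{1-a}2+\frac a2=\frac12 .$$
Since $p$ does not depend on $H$, averaging over $H\sim\pi_C$ gives $p^\top Mq\ge1/2$. Thus $\max_v(Mq)_v\ge1/2$ for all positive $q$, and by continuity for all probability vectors $q$. The minimax theorem yields a distribution with margin at least $1/2$.

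If $C$ is complete, then $M(v,u)+M(u,v)=1$ for all $v,u$. So $p^\top Mp=1/2$ for every $p$, and no margin exceeds $1/2$. ∎

Call an edge of $G$ *reversible* if reversing it gives another member of $\mathcal G$. Let $N(G)$ be the set of nodes with a reversible outgoing edge.

**Lemma A.5.**

(a) *If $C$ is an open component at any stage, then the source of $G[C]$ belongs to $N(G)$.*

(b) *If experiments on a set $Q$ identify $G$, then $|N(G)\setminus Q|\le|Q|$.*

*Proof.* (a) Let $x,y$ be the first two nodes in a topological order of $G[C]$. By Lemma A.1(b), $x$ is the source, and it is the only parent of $y$ in $C$. Reversing $x\to y$ preserves acyclicity in $C$. It changes only the parent sets of $x$ and $y$, which within $C$ become $\{y\}$ and $\emptyset$. The new orientation is therefore moral, and Theorem 3.1 shows that $x\to y$ is reversible.

(b) For each $x\in N(G)\setminus Q$, choose a reversible edge $x\to y(x)$. Reversing it changes only the parent sets of its endpoints, so $y(x)\in Q$. It remains to show that $x\mapsto y(x)$ is injective. Suppose $y(x)=y(x')=y$ with $x\ne x'$. If $x,x'$ are nonadjacent, then $x\to y\leftarrow x'$ is a v-structure, which every member of $\mathcal G$ contains. If they are adjacent, say $x\to x'$, then reversing $x\to y$ creates a cycle. Both cases contradict reversibility. ∎

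To compare the lottery with a rival, we must be free to process components in the order in which the rival visits them. Define the *decoupled run* to be the ancestor lottery with one change. The outcome of an experiment on $v\in C$ is generated by drawing a fresh $H\sim\pi_C$ and reporting $\mathrm{pa}_H(v)$. By Theorem 3.1, this run ends, after $\widetilde T\le n$ experiments, with a unique $\widetilde G\in\mathcal G$ consistent with all the outcomes.

The *lineage* of a component is the sequence of nested components, selected nodes and outcomes that produced it. We give each possible lineage its own independent random input, which is used to draw $v$ and $H$ when that component is processed.

**Lemma A.6.** *Let $\pi$ be positive, and let $T$ be the number of experiments in the actual run with $G\sim\pi$.*

(a) *Given the random inputs, $(\widetilde T,\widetilde G)$ does not depend on the order in which components are processed.*

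(b) *$\mathrm E\widetilde T=\mathrm ET$.*

(c) *If $\pi$ factorizes, then $(\widetilde T,\widetilde G)$ has the same distribution as $(T,G)$.*

*Proof.* (a) The selected node, the outcome and the pieces of a component are determined by its lineage and its random input. By induction, so is the whole family of components that occur, together with their outcomes.

(b) By induction, $\pi_C$ is the distribution of $G[C]$ given the outcomes along the lineage of $C$. In either run, the probability that a given lineage occurs is therefore the product, along that lineage, of the selection probabilities and the $\pi_C$-probabilities of the outcomes. The expected number of experiments is the sum of these probabilities over lineages that end in an open component.

(c) If $\pi$ factorizes, then $\pi_C$ is also the distribution of $G[C]$ given the entire history. The two runs then have the same transition probabilities, and in each the graph is determined by the outcomes. ∎

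**Proof of Theorems 3.3 and 3.5.** Suppose step 2 always has margin at least $\gamma$. By Theorem 3.2, the exact lottery has $\gamma=1/2$.

Fix a policy $\sigma$ whose randomization $\xi$ is independent of the random inputs of the decoupled run. Let $Q$ be the set of nodes that $\sigma$ selects when the true graph is $\widetilde G$, so that $T^\sigma=|Q|$. By Lemma A.6(a), we may use $\xi$ to decide the order of processing, and $(\widetilde T,\widetilde G)$ remains independent of $\xi$. We verify Condition 2.1 with $b=5/2$.

*Order of processing.* Suppose that $t-1$ experiments have been performed and an open component remains. Simulate $\sigma$ for as long as it selects resolved nodes, whose parents in $\widetilde G$ are already known. It cannot stop during this simulation, since at least two DAGs are consistent with all these parent sets. It therefore selects a first unresolved node $u_t\in Q$.

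We process the component $C_t$ that contains $u_t$. Let $v_t$ be the node drawn, and set
$$Z_t=\mathbb 1(v_t\prec u_t)+\tfrac12\mathbb 1(v_t=u_t).$$
By Lemma A.1(a), $Z_t$ is determined by $u_t$, $v_t$ and the outcome. In particular, it is the same whether ancestry refers to the fresh draw $H$ or to $\widetilde G[C_t]$.

*Condition 2.1(a).* Let $\mathcal F_t$ be generated by $\xi$ and the first $t$ selected nodes and outcomes. Then $u_t$, $C_t$ and its lineage are $\mathcal F_{t-1}$-measurable, and the random input of that lineage has not been used. Hence
$$\mathrm E(Z_t\mid\mathcal F_{t-1})=\sum_vp(v)M(v,u_t)\ge\gamma .$$

*Condition 2.1(b).* Sources below refer to $\widetilde G$. We charge each positive score to a node, in one of two ways.

- If $u_t$ is resolved after step $t$, make a *first-type* charge of $Z_t$ to $u_t$.
- Otherwise $v_t\ne u_t$, so $v_t\prec u_t$. By Lemma A.1(c), $u_t$ now lies in an open component consisting of proper descendants of $v_t$. Make a *second-type* charge of $1$ to the source of that component.

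Each node of $Q$ receives at most one first-type charge, since it stays resolved afterwards.

Let $B$ be the set of nodes that receive a second-type charge. By Lemma A.5(a), $B\subseteq N(\widetilde G)$. A node charged in this way at step $t$ was not the source of $C_t$, since it is a proper descendant of $v_t$. From then on it is always the source of its component, because components only shrink. So each node of $B$ receives exactly one second-type charge.

Suppose $x\in B$ also receives a first-type charge, at step $s$. This step comes after its second-type charge, so $x=u_s$ is the source of $C_s$. Then $v_s\prec x$ is impossible, and the charge is $1/2$.

Adding the charges and applying Lemma A.5(b) gives
$$\begin{aligned}\sum_{t\le\widetilde T}Z_t&\le|B|+|Q\setminus B|+\tfrac12|Q\cap B|\\&=|B\setminus Q|+|Q\setminus B|+\tfrac32|Q\cap B|\ \le\ \tfrac52|Q|.\end{aligned}$$

If all components are trees, every edge of $C_t$ at a descendant of $v_t$ is oriented by the experiment, by Lemma A.1(a). Then $B$ is empty, and we may take $b=1$.

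*Conclusion.* Theorem 2.2 gives $\mathrm E\widetilde T\le(b/\gamma)\,\mathrm ET^\sigma$. Since $\widetilde G$ is independent of $\xi$, the expectation $\mathrm ET^\sigma$ is at most the worst-case expected cost of $\sigma$. With Lemma A.6(b), this proves Theorem 3.5.

If $\pi$ factorizes, Lemma A.6(c) shows that $(\widetilde T,T^\sigma)$ has the same distribution as the corresponding pair in the actual run. Minimizing over $\sigma$ proves the bounds on $\mathrm ET$ in Theorem 3.3. Finally, Theorem 2.2 with $\gamma=1/2$, $b=5/2$ and $\eta=1/6$ gives
$$\mathrm E\exp\big(\tfrac5{18}(T-6T^\sigma)\big)\le1 .$$
Since $1/4<5/18$, Jensen's inequality gives (4). ∎

**Proof of Corollary 3.4.** (a) Apply Markov's inequality to (4).

(b) Let $\mathbb P_\pi$ and $\mathbb P_\mu$ be the joint distributions of $G$ and all the randomization, with $G\sim\pi$ and $G\sim\mu$ respectively. Then $\mathrm{KL}(\mathbb P_\mu\|\mathbb P_\pi)=\mathrm{KL}(\mu\|\pi)$. The Donsker–Varadhan inequality states that, for bounded $X$,
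$$\mathrm E_\mu X\le\log\mathrm E_\pi e^X+\mathrm{KL}(\mathbb P_\mu\|\mathbb P_\pi).$$
Take $X=(T-6T^\sigma)/4$ with $\sigma$ optimal for $\mu$, and use (4). If $\mu$ is the point mass at $G$, then $\mathrm{OPT}(\mu)=\nu(G)$ and the divergence is $\log(1/\pi(G))$.

(c) By (b), it suffices to show that $|\mathcal G|\le n^{4\nu(G)}$. Encode $G'\in\mathcal G$ by repeatedly naming the source of the first open component, in some fixed ordering, and performing the experiment there. The name determines the outcome, since a source has no parents in its component. The code is therefore injective and prefix-free.

By Lemma A.5, the named nodes are distinct members of $N(G')$, and $|N(G')|\le2\nu(G')$. Porwal et al. (2022) prove that $\nu(G')\le2\nu(G)$ for Markov equivalent DAGs. So every codeword has length at most $4\nu(G)$, over an alphabet of size $n$.

(d) If the procedure stops while several DAGs are consistent with its outcomes, these DAGs are equally probable, and its guess is wrong with conditional probability at least $1/2$. It thus identifies $G$ with probability at least $1-2\delta$. Extend it to a policy $\sigma$ by continuing to experiment when necessary. Then $\mathrm P(T^\sigma>k)\le2\delta$. Apply (a) with $x=4\log(1/\delta)$. ∎

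**Proof of Proposition 6.1.** Let $L=m^{3m}$ and $\ell_i=m^{3(m-i+1)}$. Take a path $x_1,\dots,x_m$. Attach $\ell_i$ *hubs* to $x_i$, and attach $L/\ell_i-1$ leaves to each of these hubs. Block $i$ consists of $x_i$ with its hubs and their leaves, and it has $L+1$ nodes.

A moral orientation of a tree is determined by its source, which is uniformly distributed. An experiment reveals whether the selected node is the source and, if not, which branch at that node contains the source. Binary search on the path finds the correct block, and the correct hub if there is one, in at most $1+\log_2m$ experiments. One more experiment at that hub suffices to finish.

Now suppose the source is uniform on blocks $j,\dots,m$, and let $k=m-j+1\ge2$. Write $h$ for the binary entropy function and $\alpha=L/(L+1)\ge64/65$. By the chain rule, the outcome at $x_{j+t}$ has entropy
$$h(1/k)+\frac{k-1}k\,h\Big(\frac t{k-1}\Big)+\frac1k\big(h(\alpha)+\alpha\log\ell_{j+t}\big).$$
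Using $h(s)\le s\log(e/s)$, the value at $t\ge1$ minus the value at $t=0$ is at most
$$(t/k)\big(\log(em)-3\alpha\log m\big)<0 .$$
The value at $t=0$ is at least $(3\alpha/k)\log m$.

Consider next a hub or leaf whose subtree, away from the path, has $a\le L/m^3$ nodes. With $n'=k(L+1)$, its outcome has entropy at most
$$\frac a{n'}(1+\log n')\le\frac{(3m+4)\log m}{km^3}<\frac{3\alpha}k\log m .$$

The criterion therefore selects $x_j$. If the source lies in a later block, it is then uniform on blocks $j+1,\dots,m$, and the argument repeats. So the criterion uses at least $\min(i,m-1)$ experiments when the source is in block $i$. The average of these numbers is at least $m/2$. ∎
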